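# Convergence analysis of the Gibbs sampler for Bayesian linear mixed models with unstructured covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixed models with random slopes or multivariate responses have unknown covariance matrices in place of variance components. We analyze the two-block Gibbs sampler for these models under proper and improper priors of inverse Wishart form. The main result is a rank condition for geometric ergodicity that applies to any number of matrices of any size. It shows that the sampler is geometrically ergodic, for every design and all data, when the inverse Wishart priors are proper. For improper priors, we show that a proper posterior guarantees neither geometric ergodicity nor a central limit theorem. In the random intercept and slope model we determine exactly, for every design, when the posterior is proper, when the chain is geometric, its polynomial order otherwise, and when the central limit theorem holds. The three thresholds can all differ, and geometric ergodicity can fail under the flat prior.

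## 1. Introduction

The linear mixed model with unstructured covariance matrices is
$$Y=X\beta+\sum_{i=1}^r Z_iu_i+u_0. \tag{1}$$
Here $Y$ is $N\times1$, $\beta$ is $p\times 1$, and $X,Z_1,\dots,Z_r$ are known. The vectors $u_0,\dots,u_r$ are independent, and $u_i$ stacks $q_i$ independent $\mathrm N_{k_i}(0,\Sigma_i)$ vectors $u_{i1},\dots,u_{iq_i}$. The error is $u_0$, so $N=k_0q_0$, and we put $Z_0=I_N$. Each $\Sigma_i$ is an unknown positive definite matrix.

If every $k_i=1$, then (1) is the variance components model. Larger $k_i$ give the random coefficient models of Laird and Ware (1982), multiple-trait models and seemingly unrelated regressions. They also give dynamic linear models with known system matrices, where $u_1$ collects the state disturbances.

Write $\Sigma=(\Sigma_0,\dots,\Sigma_r)$. We use the conditionally conjugate prior density
$$e^{-\beta^T\Lambda\beta/2}\prod_{i=0}^r|\Sigma_i|^{-(\nu_i+k_i+1)/2}e^{-\operatorname{tr}(S_i\Sigma_i^{-1})/2}, \tag{2}$$
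where $\Lambda\succeq0$, $S_i\succeq0$ and $\nu_i\in\mathbb R$. A nonzero prior mean for $\beta$ can be absorbed into $Y$. The $i$th factor is a proper inverse Wishart density when $S_i\succ0$ and $\nu_i>k_i-1$. It is flat when $S_i=0$ and $\nu_i=-k_i-1$. Posterior propriety under such priors has been studied by Hobert and Casella (1996), Sun, Tsutakawa and He (2001) and Berger, Strawderman and Tang (2005), among others.

Let $\theta=(\beta,u_1,\dots,u_r)$. The Gibbs sampler draws $\theta$ given $\Sigma$ from a normal distribution, and then $\Sigma$ given $\theta$ from a product of inverse Wishart distributions. The chain is *geometrically ergodic* if, for some $\varrho<1$ and every starting point, its total variation distance from the posterior after $n$ steps is $O(\varrho^n)$. We say that *the CLT holds for* $g$ if $\sqrt n(\bar g_n-E_\pi g)$ has a normal limit, where $\bar g_n$ is the average of $g(\theta,\Sigma)$ over $n$ iterations. Monte Carlo standard errors rest on this property.

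Román and Hobert (2012) gave sufficient conditions for geometric ergodicity when every $k_i=1$ and $\Lambda=0$. They observed that the ideal theorem would give geometric ergodicity whenever the posterior is proper. We ask how much of this ideal is true for model (1). The positive part of the answer is Theorem 1 in Section 3, which has the following consequence. Conditions (S1)–(S4), stated in Section 2, ensure that the sampler is well defined.

**Corollary 1.** *Assume (S1)–(S4). In each of the following cases, the Gibbs chain is geometrically ergodic and the CLT holds for every $g\in L^2(\pi)$.*

*(i) Every $\Sigma_i$ has a proper inverse Wishart prior.*

*(ii) The posterior is proper and $E_\pi\prod_i|\Sigma_i|^{(k_i-1)/2}<\infty$.*

In case (i), (S2)–(S4) are automatic, and so is (S1) if $\Lambda\succ0$. The design, the data and the degrees of freedom are then unrestricted.

The moment in (ii) is trivial when every $k_i=1$, but it cannot be dropped in general. Section 5 describes a longitudinal study with six subjects, a random intercept and slope, and error variance $\sigma^2$. Under the prior $|\Sigma_1|^{\kappa/2}/\sigma^2$ it behaves as follows.

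| Exponent | Posterior | Convergence | CLT for all bounded $g$ |
|---|---|---|---|
| $-2<\kappa<0$ | proper | geometric | yes |
| $\kappa=0$ (flat prior on $\Sigma_1$) | proper | not geometric | yes |
| $0<\kappa<1/3$ | proper | polynomial | yes |
| $1/3\le\kappa<1/2$ | proper | polynomial | no |
| $\kappa\ge1/2$ | improper | | |

Theorem 2 gives this classification for every design with a single $2\times2$ covariance matrix.

The convergence results for variance components were extended by Román and Hobert (2015) and Abrahamsen and Hobert (2017). The most recent work is that of de la Cruz and Humeniy (2026a, b, c). They allow heavy tails and vector random effects whose scale matrices are diagonal or known up to a factor, and they note that an unknown unstructured matrix is not covered. Ekvall and Jones (2021) and Brown (2024) treat an unknown covariance matrix in vector autoregressions and errors-in-variables regression. We know of no earlier general result for (1), and of no earlier example in which this sampler fails to be geometric although the posterior is proper.

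Our proofs use no drift function. We construct a deterministic map that moves $\Sigma$ a bounded distance toward regions of much larger posterior mass, which yields a discrete Hardy inequality. Combining such a geometric inequality with the overlap of nearby conditional distributions is a known strategy; see Lovász (1999) and, for data augmentation, Lee and Zhang (2024) and Cui and Qin (2025). The lower bounds use conductance (Lawler and Sokal, 1988). The polynomial upper bounds use a weak Poincaré inequality (Röckner and Wang, 2001; Andrieu et al., 2022).

Section 2 sets up the chain, and Section 3 proves the main result. Section 4 applies it to longitudinal models. Section 5 treats the random intercept and slope model, and Section 6 discusses what remains open. Three estimates are proved in the Appendix.

## 2. The Gibbs sampler

Given the data $y$, regard $u_0=y-X\beta-\sum_{i\ge1}Z_iu_i$ as a function of $\theta$, and put
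$$\hat S_i(\theta)=S_i+\sum_{j=1}^{q_i}u_{ij}u_{ij}^T,\qquad \Psi_\Sigma(\theta)=\beta^T\Lambda\beta+\sum_{i=0}^r\operatorname{tr}\big(\hat S_i(\theta)\Sigma_i^{-1}\big).$$
We assume throughout:

- **(S1)** $X^TX+\Lambda\succ0$.
- **(S2)** For each $i\ge1$, either $S_i\succ0$, or $S_i=0$ and $\nu_i<1-k_i$.
- **(S3)** $\hat S_0(\theta)\succeq\varepsilon I$ for some $\varepsilon>0$ and all $\theta$.
- **(S4)** $q_i+\nu_i>k_i-1$ for $i=0,\dots,r$.

Conditions (S1) and (S4) are necessary for propriety, as is $\nu_i<1-k_i$ when $i\geq 1$ and $S_i=0$. Condition (S3) holds if $S_0\succ0$. It also holds if $k_0=1$ and $y$ is outside the column space of $(X\ Z_1\cdots Z_r)$.

We suppress $y$ in conditional densities. The density $\pi(\theta\mid\Sigma)$ is normal and proportional to $e^{-\Psi_\Sigma(\theta)/2}$. Given $\theta$, the $\Sigma_i$ are independent inverse Wishart matrices with scales $\hat S_i(\theta)$ and $q_i+\nu_i$ degrees of freedom. The null set of $\theta$ on which some $\hat S_i$ is singular plays no role, because $\theta$ is drawn first. The transition density is positive, so the chain is Harris ergodic when the posterior is proper (Tierney, 1994).

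Below, $c$ and $C$ are positive constants that may depend on the model, prior and data. The notation $a\asymp b$ means $ca\le b\le Ca$.

Let $\Gamma$ be an $N\times N'$ matrix whose columns are an orthonormal basis of the orthogonal complement of $X(\ker\Lambda)$. Put $\tilde Z_i=\Gamma^TZ_i$ and
$$V(\Sigma)=\Gamma^TX\Lambda^+X^T\Gamma+\sum_{i=0}^r\tilde Z_i(I_{q_i}\otimes\Sigma_i)\tilde Z_i^T,\qquad Q(\Sigma)=\min_\theta\Psi_\Sigma(\theta).$$
Integrating out $\theta$ gives the usual restricted likelihood. Hence the posterior of $\Sigma$ has unnormalized density
$$F(\Sigma)=|V(\Sigma)|^{-1/2}e^{-Q(\Sigma)/2}\prod_i|\Sigma_i|^{-\nu_i/2}$$
with respect to the measure $\mu=\prod_i|\Sigma_i|^{-(k_i+1)/2}d\Sigma_i$, which is invariant under congruences.

Let $\mathcal A=\{0\}\cup\{i:S_i\succ0\}$ and $H(\Sigma)=\sum_{i\in\mathcal A}\operatorname{tr}\Sigma_i^{-1}$. Decrease $\varepsilon$ so that $\hat S_i(\theta)\succeq\varepsilon I$ for all $i\in\mathcal A$. Then
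$$\varepsilon H\le Q\le CH,\qquad V\succeq H^{-1}I, \tag{3}$$
where the upper bound on $Q$ comes from taking $\theta=0$.

Write $\Sigma_i=O_i\operatorname{diag}(e^{t_{i1}},\dots,e^{t_{ik_i}})O_i^T$ with $t_{i1}>\dots>t_{ik_i}$, ignoring the null set of ties. We call the $k=\sum_ik_i$ numbers $t_{ij}$ the *coordinates* of $\Sigma$. With respect to Lebesgue measure in $t$ and Haar measure in $O$, the posterior has unnormalized density (Muirhead, 1982, Theorem 3.2.17)
$$h=JF,\qquad J=\prod_i\prod_{j<l}\sinh\frac{t_{ij}-t_{il}}2 .$$

Suppose now that the posterior is proper. The $\Sigma$-chain is reversible and its operator $K$ is positive semidefinite (Liu, Wong and Kong, 1994). For bounded $f(\Sigma)$, define
$$\bar f(\theta)=E[f(\Sigma)\mid\theta],\qquad e_f(\Sigma)^2=\int\{f(\Sigma)-\bar f(\theta)\}^2\pi(\theta\mid\Sigma)\,d\theta .$$
The Dirichlet form is $\mathcal E(f)=\langle f,(I-K)f\rangle=\int e_f^2\,d\pi$.

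Two pointwise bounds will be used. Define the *overlap* $\delta(\Sigma,\Sigma')=\int\min\{\pi(\theta\mid\Sigma),\pi(\theta\mid\Sigma')\}\,d\theta$. Minkowski's inequality with respect to this minimum gives
$$|f(\Sigma)-f(\Sigma')|\le\delta(\Sigma,\Sigma')^{-1/2}\{e_f(\Sigma)+e_f(\Sigma')\}. \tag{4}$$
Next, if $\mathsf C$ is compact, there are $\varepsilon_{\mathsf C}>0$ and a probability density $\zeta$ such that $\pi(\theta\mid\Sigma)\ge\varepsilon_{\mathsf C}\zeta(\theta)$ for all $\Sigma\in\mathsf C$. With $c_f=\int\bar f\zeta\,d\theta$, Jensen's inequality gives
$$|f(\Sigma)-c_f|\le\varepsilon_{\mathsf C}^{-1/2}e_f(\Sigma),\qquad\Sigma\in\mathsf C. \tag{5}$$

**Proposition 1.** *Suppose that the posterior is proper and $\operatorname{Var}_\pi f\le C\mathcal E(f)$ for all bounded $f$. Then the Gibbs chain is geometrically ergodic and the CLT holds for every $g\in L^2(\pi)$.*

*Proof.* The operator $K$ has norm $\varrho<1$ on mean-zero functions. By Jensen's inequality, the density of $K(\Sigma,\cdot)$ with respect to $\pi$ has squared $L^2$ norm at most $\int\pi(\theta\mid\Sigma)^2/\pi(\theta)\,d\theta$. Since
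$$1/\pi(\theta)\propto e^{\beta^T\Lambda\beta/2}\prod_i|\hat S_i(\theta)|^{(q_i+\nu_i)/2},$$
the integrand is at most a polynomial times $e^{-\Psi_\Sigma(\theta)/2}$. The integral is therefore finite, and the $\Sigma$-chain converges at rate $\varrho^n$ from every point. So does the full chain, whose next state depends only on the current $\Sigma$.

For the same reason, the $n$-step operator of the full chain has norm at most $\varrho^{n-1}$ on mean-zero functions. Poisson's equation thus has an $L^2$ solution, which gives the CLT in stationarity (Gordin and Lifšic, 1978). Harris ergodicity extends it to every starting point (Meyn and Tweedie, 1993, Proposition 17.1.6). ∎

## 3. The main result

Let $d=(d_0,\dots,d_r)$ with integers $0\le d_i\le k_i$. For subspaces $U_i\subset\mathbb R^{k_i}$ of dimensions $d_i$, with orthogonal projections $P_{U_i}$, put
$$G(U)=\sum_{i=0}^r\tilde Z_i(I_{q_i}\otimes P_{U_i})\tilde Z_i^T .$$
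Let $\rho_-(d)$ and $\rho_+(d)$ be the smallest and largest rank of $G(U)$ over all such subspaces, and define
$$\Delta_\pm(d)=\rho_\pm(d)+\sum_{i=0}^rd_i(\nu_i-k_i+d_i).$$

**Theorem 1.** *Assume (S1)–(S4).*

*(a) If $\Delta_-(d)>0$ for all $d\ne0$, then the posterior is proper, the Gibbs chain is geometrically ergodic, and the CLT holds for every $g\in L^2(\pi)$.*

*(b) If the posterior is proper, then for all $d\neq0$,*
$$\Delta_+(d)>0\qquad\text{and}\qquad\rho_-(d)+\sum_id_i\nu_i>0 .$$

**Remark 1.** If the rank of $G(U)$ depends only on $d$, then propriety, geometric ergodicity and the condition in (a) are equivalent. For any design, the second inequality in (b) shows that (a) asks for at most $k_i-1$ more prior degrees of freedom in the $i$th factor than propriety does.

**Remark 2.** The $\rho_-(d)$th largest eigenvalue of $G(U)$ is positive and continuous on a compact product of Grassmannians. Hence there is $c_1\in(0,1]$ such that every $G(U)$ has at least $\rho_-(d)$ eigenvalues that are at least $c_1$.

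The proof rests on maps of the following kind. Let $A\subset B$ be sets of values of $\Sigma$, and let $w\ge1$ be $\pi$-integrable. A measurable map $T:A\to B$ is a *transport for $w$ on $B$* if the overlap $\delta(\Sigma,T\Sigma)$ is bounded away from zero on $A$ and
$$\int_A(\chi\circ T)\,w\,d\pi\le\frac16\int_B\chi\,w\,d\pi\qquad\text{for all }\chi\ge0. \tag{6}$$

**Lemma 1.** *If such a map exists and $0<s\le2$, then for all bounded $f$ and all real $a$,*
$$\int_B|f-a|^sw\,d\pi\le C\int_Be_f^s\,w\,d\pi+2\int_{B\setminus A}|f-a|^sw\,d\pi .$$

*Proof.* By (4), on $A$ we have $|f-a|^s\le3|f\circ T-a|^s+Ce_f^s+Ce_f^s\circ T$. Integrate against $w\,d\pi$ and apply (6). The first term contributes at most half of the left side of the asserted inequality, which is finite. ∎

The next result is stated in a form that also serves in Section 5.

**Proposition 2.** *Suppose that the posterior is proper. Let $\mathcal I$ be a set of index pairs such that $\Delta_-(d)>0$ whenever $d_i\ge j$ for some $(i,j)\in\mathcal I$. Put*
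$$\mathsf X_R=\{\Sigma:\ t_{ij}\ge-R\text{ for all }(i,j),\ \ t_{ij}\le R\text{ for }(i,j)\in\mathcal I\}.$$
*For large $R$, there is a transport for $w=1$ on the whole space whose domain is the complement of $\mathsf X_R$.*

*Proof.* We define three maps, each satisfying (6) with $1/18$ in place of $1/6$. Each has a step length $L\ge1$, and the constants $C$ do not depend on the step length of the map being considered. For the overlap we use Lemma 2 of the Appendix. It states that, with $D=\dim\theta$,
$$\delta(\Sigma,\Sigma')\ge e^{-(\tau-1)(Q(\Sigma)+D)}\quad\text{if }\tau^{-1}\Sigma_i\preceq\Sigma_i'\preceq\tau\Sigma_i\text{ for all }i. \tag{7}$$

*Case I: $H$ is large.* On $\{H>2L\}$, put $T\Sigma=\tau\Sigma$ with $\tau=H/(H-L)\in(1,2)$. In polar coordinates, $\mu$ is the product of $dH/H$ and a measure on $\{H=1\}$, and $T$ is the shift $H\mapsto H-L$.

Evaluating $\Psi_{\tau\Sigma}$ at the minimizer of $\Psi_\Sigma$ gives
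$$Q(\tau\Sigma)\le Q(\Sigma)-(1-\tau^{-1})\varepsilon H=Q(\Sigma)-\varepsilon L .$$
Also $V(\tau\Sigma)\preceq\tau V(\Sigma)$. Therefore $F(\Sigma)/H\le Ce^{-\varepsilon L/2}F(T\Sigma)/(H-L)$. Fix $L$ so that this factor is at most $1/18$, and put $M=2L$. By (3), $(\tau-1)(Q+D)$ is bounded, so (7) bounds the overlap from below.

In the other two cases $H\le M$, and constants may depend on $M$. The maps change coordinates by at most $L$, so (3) and (7) again bound the overlap. They move $d_i$ extreme coordinates of each $\Sigma_i$ by $L$ toward the others, across a gap of length at least $2L$. Since $\sinh(x/2)\le2e^{L/2}\sinh((x-L)/2)$ for $x\ge2L$, in both cases
$$J(\Sigma)\le C\exp\Big\{\frac L2\sum_id_i(k_i-d_i)\Big\}J(T\Sigma). \tag{8}$$

*Case II: some coordinate is below $-\log M-2Lk$.* Divide $[-\log M-2Lk,-\log M)$ into $k$ intervals of length $2L$. At least one contains no coordinate. Take the first such interval and add $L$ to every coordinate below it. Let $d_i$ count the moved coordinates of $\Sigma_i$.

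Because $H\le M$, we have $d_i=0$ for $i\in\mathcal A$. The new eigenvalues are at most one, so by (3), $V(T\Sigma)\preceq V(\Sigma)+CI\preceq CV(\Sigma)$. Also $Q(T\Sigma)\le Q(\Sigma)$. With (8), this gives
$$h(\Sigma)\le C\exp\Big\{\frac L2\sum_id_i(k_i-d_i+\nu_i)\Big\}h(T\Sigma).$$
The sum is negative by (S2). For each of the finitely many $d$, the map is a translation in $t$. A large $L$ therefore gives the required bound.

*Case III: $t_{ij}>2Lk$ for some $(i,j)\in\mathcal I$.* One of the intervals $(a,a+2L]$, $a=0,2L,\dots,2L(k-1)$, contains no coordinate. Take the first such interval and subtract $L$ from every coordinate above it. Let $d$ count the moved coordinates, and let $U_i$ be the span of the corresponding eigenvectors of $\Sigma_i$. By hypothesis, $\Delta_-(d)>0$.

Write $V(\Sigma)=V_1+V_2$, where $V_1$ is the contribution of the moved eigenvalues. Then
$$V(T\Sigma)=e^{-L}V_1+V_2,\qquad V_1\succeq e^{a+2L}G(U),\qquad V_2\preceq Ce^aI .$$
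By Remark 2, for large $L$ there is a subspace of dimension $\rho_-(d)$ on which $x^TV_2x\le e^{-L}x^TV_1x$. On it, $x^TV(\Sigma)x\ge\frac12e^Lx^TV(T\Sigma)x$. Since $V(\Sigma)\succeq V(T\Sigma)$ on the whole space, the minimax principle yields
$$|V(\Sigma)|\ge(e^L/2)^{\rho_-(d)}|V(T\Sigma)| .$$
The moved eigenvalues remain at least one, so $Q(T\Sigma)\le C(M+k)$. With (8), we obtain $h(\Sigma)\le Ce^{-L\Delta_-(d)/2}h(T\Sigma)$. A large $L$ again suffices.

For large $R$, the three cases cover the complement of $\mathsf X_R$. At each point we use the first case that applies. ∎

*Proof of Theorem 1.* (a) Lemma 3 of the Appendix gives $h\le C\exp(-c\sum|t_{ij}|)$, so the posterior is proper. Apply Proposition 2 with $\mathcal I$ equal to the set of all pairs. Then $\mathsf X_R$ is compact. Lemma 1 with $s=2$, together with (5), gives
$$\operatorname{Var}_\pi f\le\int|f-c_f|^2d\pi\le C\mathcal E(f),$$
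and Proposition 1 applies.

(b) For $s=2,4,\dots$, consider the disjoint sets
$$\big\{t_{ij}+2j-s\,1(j\le d_i)\in[0,1]\text{ for all }i,j\big\}.$$
On them, $Q\le C$ and $J\ge c\exp\{s\sum d_i(k_i-d_i)/2\}$. Also $V\preceq Ce^sG(U)+CI$, with $U_i$ spanned by the leading $d_i$ eigenvectors, so $|V|\le Ce^{s\rho_+(d)}$. The sets therefore have mass at least $ce^{-s\Delta_+(d)/2}$, and summability forces $\Delta_+(d)>0$.

Next choose $U$ attaining $\rho_-(d)$, and put $M_i(s)=I+(e^s-1)P_{U_i}$. For $s=1,2,\dots$, the sets $\{M_i(s)\preceq\Sigma_i\preceq2M_i(s)\text{ for all }i\}$ are disjoint and have the same positive $\mu$-measure. On them, $F\ge c\exp\{-s(\rho_-(d)+\sum d_i\nu_i)/2\}$. This proves the second inequality. ∎

*Proof of Corollary 1.* Since $d_i^2\ge d_i$,
$$\Delta_-(d)\ge\rho_-(d)+\sum_id_i(\nu_i-k_i+1).$$
In case (i), the right side is positive for $d\neq0$. In case (ii), the posterior remains proper when each $\nu_i$ is replaced by $\nu_i-k_i+1$. Theorem 1(b), applied to that prior, shows again that the right side is positive. ∎

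## 4. An application of the main result

Consider the longitudinal model with $r=1$, $k_0=1$ and $Z_1$ block diagonal, with one block of $k_1$ columns per subject. Assume $N>p$ and $\nu_0\ge0$. Suppose that $q^*$ of the blocks have full column rank.

Multiplication by $\Gamma^T$ lowers rank by at most $p$, so $\rho_-(0,d_1)\ge q^*d_1-p$. Also $\rho_\pm(1,d_1)=N'$, so $\Delta_-(1,d_1)\ge\Delta_-(0,d_1)$ and $\Delta_-(1,0)>0$. Theorem 1 therefore gives geometric ergodicity whenever
$$q^*+\nu_1>p+k_1-1 .$$
For the flat prior on $\Sigma_1$, it suffices that more than $p+2k_1$ subjects have blocks of full rank. The other subjects and the matrix $X$ are unrestricted, apart from (S1)–(S4).

Now suppose that $q^*=q_1$, $\Lambda=0$ and $X=Z_1(W\otimes I_{k_1})$, where $W$ is a $q_1\times l$ matrix of subject-level covariates of rank $l$. This is the two-level regression model. Here $\rho_\pm(0,d_1)=(q_1-l)d_1$. By Remark 1, propriety and geometric ergodicity are both equivalent to $q_1-l+\nu_1>k_1-1$.

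## 5. Specializing to the random intercept and slope model

Let $r=1$, $k_0=1$ and $k_1=2$, with $X$ and $Z_1$ arbitrary. Write $\Sigma_0=\sigma^2$, $q=q_1$, $\nu=\nu_1$ and $\rho=\rho_+(0,1)$. For $d\ne(0,1)$ we have $\rho_-(d)=\rho_+(d)$. The necessary conditions $\Delta_+(d)>0$ read
$$\rho+\nu>1,\qquad\operatorname{rank}\tilde Z_1+2\nu>0,\qquad N'+\nu_0+\min\{0,\nu-1,2\nu\}>0. \tag{9}$$

For a unit vector $v\in\mathbb R^2$, put $B(v)=\tilde Z_1(I_q\otimes v)$. The largest rank of $B(v)$ is $\rho$. Call the direction $\pm v$ *exceptional* if $\operatorname{rank}B(v)<\rho$. There are finitely many such directions, since they are zeros of a nonzero minor. To each one we attach two numbers:

- $\kappa=1-\nu-\operatorname{rank}B(v)$;
- $m\ge1$, the least order of vanishing at $v$, as a function of the angle, among the minors of $B(\cdot)$ of size $\operatorname{rank}B(v)+1$.

An exceptional direction is a *trap* if $m\ge2$ and $\kappa\ge0$. Define
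$$\gamma=\min_{\text{traps}}\frac{1-m\kappa}{(m-1)\kappa},$$
where a trap with $\kappa=0$, or an empty minimum, gives $\infty$. For the stationary $\Sigma$-chain $\{\Sigma^{(n)}\}$, let
$$\alpha_n=\sup_{|f|\le1}\operatorname{Cov}\{f(\Sigma^{(0)}),f(\Sigma^{(n)})\}.$$

**Theorem 2.** *Assume (S1)–(S4).*

*(a) The posterior is proper if and only if (9) holds and $m\kappa<1$ at every exceptional direction.*

*If the posterior is proper, then the following hold.*

*(b) The Gibbs chain is geometrically ergodic if and only if there is no trap.*

*(c) $\log\alpha_n/\log n\to-\gamma$.*

*(d) The CLT holds for all bounded $g$ if and only if $(2m-1)\kappa<1$ at every exceptional direction, that is, $\gamma>1$. If $\gamma\le1$, the CLT fails for $g=1(\Sigma\in\mathsf C)$ for every compact $\mathsf C$ of positive posterior probability.*

**Example.** Subjects $j=1,3,4,5,6$ are observed at times $l=0,1,2$, and subject 2 only at time 0. The model is
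$$Y_{jl}=\beta_1+\beta_2l+\beta_3x_{jl}+a_j+b_jl+e_{jl},\qquad(a_j,b_j)^T\sim\mathrm N_2(0,\Sigma_1),$$
with $x_{1l}=l$, $x_{20}=1$ and $x_{jl}=0$ for $j\ge3$. Take $\Lambda=0$, $S_0=0$, $S_1=0$ and $\nu_0=0$. Condition (S3) holds for almost all $y$.

Here $N'=13$. The row space of $\tilde Z_1$ has a basis consisting of the eight contrasts
$$a_1-a_6,\qquad(b_1-b_6)-(a_2-a_6),\qquad a_j-a_6,\quad b_j-b_6\quad(j=3,4,5).$$
Up to constant row and column operations, and zero rows and columns, we therefore have
$$B(v)=\begin{pmatrix}v_1&0\\v_2&-v_1\end{pmatrix}\oplus v\oplus v\oplus v .$$
Thus $\rho=5$. The only exceptional direction is $v=(0,1)^T$, where the rank is 4, $m=2$ and $\kappa=-3-\nu$. The prior is $|\Sigma_1|^{\kappa/2}/\sigma^2$, and (S2), (S4) and (9) hold for $-2<\kappa<1$. Theorem 2 gives the table in the Introduction, with $\gamma=(1-2\kappa)/\kappa$ for $0<\kappa<1/2$.

*Proof of Theorem 2.* By Theorem 1(b), we may assume (9). Write $t_0=\log\sigma^2$, let $t_1>t_2$ be the coordinates of $\Sigma_1$, and put $\lambda=e^{t_1}$. Let $v$ be the leading eigenvector of $\Sigma_1$. The proof has four parts.

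*Part I: propriety.* Define
$$h_0(v,\lambda)=\lambda^{(1-\nu)/2}|I+\lambda B(v)B(v)^T|^{-1/2}.$$
For fixed $R$, the definition of $h$ and (3) give
$$h\asymp h_0(v,\lambda)\qquad\text{when }|t_0|,|t_2|\le R,\ \ t_1\ge R+1. \tag{10}$$
Appendix A.2 shows that, everywhere,
$$h\le C\,h_0\big(v,e^{(t_1-a)^+}\big)\,e^{-c(|t_0|+|t_2|)},\qquad a=\max\{t_0,t_2,0\}. \tag{11}$$
Hence the posterior is proper exactly when $h_0$ is integrable over $\lambda\ge1$ with respect to $dv\,d\lambda/\lambda$.

Choose small disjoint arcs around the exceptional directions, and let $\phi$ be the signed angle of $v$ from the center of its arc. Apply the Smith normal form over the ring of convergent power series in $\phi$. It writes $B$ as a diagonal matrix of powers of $\phi$ and zeros, multiplied on both sides by invertible analytic matrices. The positive powers are $m=m_1\le m_2\le\cdots$, and their number is the drop in rank at $\phi=0$. Thus, for $\lambda\ge1$,
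$$h_0\asymp\lambda^{\kappa/2}\prod_j\max\{1,\lambda\phi^{2m_j}\}^{-1/2}\ \text{ on an arc},\qquad h_0\asymp\lambda^{-(\rho+\nu-1)/2}\ \text{ off the arcs}. \tag{12}$$
The part off the arcs is integrable by (9). If $m\kappa<1$, the integral over $\lambda$ on an arc is $O(|\phi|^{-m\kappa^+}\log(1/|\phi|))$, which is integrable in $\phi$. If $m\kappa\ge1$, the range $\lambda\le\phi^{-2m}$ alone contributes at least $c|\phi|^{-m\kappa}$, which is not. This proves (a). From now on the posterior is proper.

*Part II: upper bounds.* Apply Proposition 2 with $\mathcal I=\{(0,1),(1,2)\}$, so that $\mathsf X_R=\{|t_0|,|t_2|\le R\}$. We construct a second transport inside this set.

Fix $0<\gamma'<\gamma$. At each trap, choose $b>\kappa/2$ such that
$$\kappa+2(1+\gamma')(m-1)b<1. \tag{13}$$
This is possible because $\gamma'<\gamma$. At the other exceptional directions take $b=0$, so that (13) holds there too. For $\Sigma\in\mathsf X_R$ with $v$ in an arc, put
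$$w=\max\big\{1,\min(\lambda^{m-1},\lambda^{-1}\phi^{-2m})\big\}^b,$$
and put $w=1$ elsewhere.

Near a trap, $w>1$ only when $\lambda<\phi^{-2m}$. In that range, $w^{1+\gamma'}\lambda^{\kappa/2}$ is an increasing power of $\lambda$ up to $\lambda=\phi^{-2}$ and a decreasing power afterward. Its integral against $d\lambda/\lambda$ is $O(|\phi|^{-\kappa-2(1+\gamma')(m-1)b})$. By (10), (12) and (13), $w\in L^{1+\gamma'}(\pi)$.

We define $T$ on $\mathsf X_R\cap\{\lambda>\lambda_0\}$, keeping $t_0$ and $t_2$ fixed. The constants $L$, $L'$ and $\lambda_0$ are chosen large, in that order. In particular, $\lambda_0$ is so large that images stay in the range of (10) and points of an arc stay in that arc.

Suppose first that $v$ is off the arcs or that $\lambda\phi^2>e^L$. Then $T$ replaces $\lambda$ by $e^{-L}\lambda$. Along this move, $wh$ is comparable to a continuous piecewise power of $\lambda$, with the following exponents:

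- off the arcs, $-(\rho+\nu-1)/2$;
- on an arc where $\lambda\phi^{2m}>1$, at most $(\kappa-1)/2$;
- on an arc where $\lambda\phi^{2m}<1$, which requires $m\ge2$, exactly $\kappa/2-b$.

All are negative, so $wh\le Ce^{-cL}(wh)\circ T$. Fix $L$ to make this factor at most $1/12$.

Suppose next that $v$ is in an arc and $\lambda\phi^2\le e^L$. Then $T$ replaces $(\lambda,\phi)$ by $(e^{-L'}\lambda,e^{L'/2}\phi)$, which preserves $\lambda\phi^2$. Before and after the move, $wh\asymp\lambda^{\kappa/2+(m-1)b}$, with constants that depend on $L$ but not on $L'$. The map is injective with Jacobian $e^{L'/2}$ in $(t_1,\phi)$. Its factor in (6) is therefore at most
$$C\exp\{L'(\kappa+2(m-1)b-1)/2\}.$$
By (13), this is at most $1/12$ for large $L'$.

Both moves rotate $v$ by $O(\lambda^{-1/2})$. If $\|v-v'\|\le C\lambda^{-1/2}$, then $\lambda v'v'^T\preceq2\lambda vv^T+CI$, and symmetrically. Since $t_2$ is bounded, (7) applies with bounded $\tau$ and $Q$. So $T$ is a transport for $w$ on $\mathsf X_R$.

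The set $\mathsf X_R\cap\{\lambda\le\lambda_0\}$ is compact. Two applications of Lemma 1, followed by (5), give
$$\int|f-c_f|^sd\pi\le C\int e_f^s\,w\,d\pi,\qquad0<s\le2. \tag{14}$$
If there is no trap, then $w=1$. Taking $s=2$ and applying Proposition 1 proves geometric ergodicity.

In general, take $s=2\gamma'/(1+\gamma')$. For $|f|\le1$, Hölder's inequality and (14) give
$$\operatorname{Var}_\pi f\le2^{2-s}\int|f-c_f|^sd\pi\le C\mathcal E(f)^{s/2}.$$
Apply this to $K^nf$. The autocovariances $a_n$ of $f$ are nonnegative and nonincreasing, and we obtain
$$a_{2n}-a_{2n+2}\ge\mathcal E(K^nf)\ge c\,a_{2n}^{2/s}.$$
Hence $\alpha_n\le Cn^{-s/(2-s)}=Cn^{-\gamma'}$.

*Part III: lower bounds.* Fix a trap, and measure $\phi$ from it. For small $\eta>0$, let $z_1$ and $z_2$ be the unit vectors at angles $\eta+\pi/2$ and $2\eta+\pi/2$. Put
$$A_\eta=\{\Sigma:z_1^T\Sigma_1z_2<0\}.$$
With $x=e^{t_1-t_2}$,
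$$e^{-t_2}z_1^T\Sigma_1z_2=\cos\eta+(x-1)\sin(\phi-\eta)\sin(\phi-2\eta).$$
So on $A_\eta$ we have $\eta<\phi<2\eta$ and $x\ge c\eta^{-2}$. The sets $A_{2^{-j}}$ are therefore disjoint, and $A_\eta$ leaves every compact set as $\eta\to0$.

Conversely, $A_\eta$ contains all points with $|t_0|,|t_2|\le1$, $5\eta/4\le\phi\le7\eta/4$ and $C\eta^{-2}\le\lambda\le\eta^{-2m}$. By (10) and (12),
$$\pi(A_\eta)\ge c\eta^{1-m\kappa}\ \text{ if }\kappa>0,\qquad\pi(A_\eta)\ge c\eta\log(1/\eta)\ \text{ if }\kappa=0. \tag{15}$$
Lemma 4 of the Appendix bounds the stationary probability of leaving $A_\eta$:
$$\Phi_\eta:=\Pr(\Sigma^{(0)}\in A_\eta,\ \Sigma^{(1)}\notin A_\eta)\le C\eta^{1-\kappa}. \tag{16}$$
Since $m\ge2$, it follows that $\Phi_\eta/\pi(A_\eta)\to0$. Thus $K$ has no spectral gap. A geometrically ergodic reversible chain has one (Roberts and Rosenthal, 1997; Roberts and Tweedie, 2001). So the $\Sigma$-chain is not geometrically ergodic, and neither is the full chain. This completes (b).

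By stationarity and the union bound,
$$\Pr(\Sigma^{(0)},\dots,\Sigma^{(n)}\in A_\eta)\ge\pi(A_\eta)-n\Phi_\eta. \tag{17}$$
If $\gamma<\infty$, take a trap attaining $\gamma$, and choose $\eta^{(m-1)\kappa}=c'/n$ with $c'$ small. For large $n$, (15)–(17) show that the lag-$n$ autocovariance of $1_{A_\eta}$ is at least $\pi(A_\eta)/2\ge cn^{-\gamma}$. Together with Part II, this proves (c).

*Part IV: the central limit theorem.* Fix a compact $\mathsf C$ with $\pi(\mathsf C)>0$. By the minorization preceding (5), the full chain regenerates with probability $\varepsilon_{\mathsf C}$ after each visit of $\Sigma$ to $\mathsf C$. Its path splits into independent tours. Let $\mathcal T$ be the length of a tour. The number $\mathcal V$ of visits to $\mathsf C$ in a tour is geometric.

For a Harris ergodic chain and $g\in L^2(\pi)$, the CLT holds if and only if the sum of $g-E_\pi g$ over a tour has a finite second moment (Bednorz, Łatuszyński and Latała, 2008). For $g=1_{\mathsf C}$ that sum is $\mathcal V-\pi(\mathsf C)\mathcal T$. Thus the CLT for $1_{\mathsf C}$ is equivalent to $E\mathcal T^2<\infty$, which in turn gives the CLT for every bounded $g$.

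If $\gamma>1$, the autocovariances of $1_{\mathsf C}$ are summable by (c). For a reversible ergodic chain this implies the CLT (Kipnis and Varadhan, 1986).

If $\gamma\le1$, some trap has $(2m-1)\kappa\ge1$. Sum (17) over $n\geq0$ and over $\eta=2^{-j}$ for large $j$. The stationary mean hitting time of $\mathsf C$ is then at least
$$\sum_\eta\frac{\pi(A_\eta)^2}{2\Phi_\eta}\ge c\sum_\eta\eta^{1-(2m-1)\kappa}=\infty .$$
The hitting time is at most the time to the next regeneration, whose stationary mean is finite when $E\mathcal T^2<\infty$. Hence $E\mathcal T^2=\infty$, and (d) follows. ∎

## 6. Discussion

The failures in Section 5 come from the orientation of $\Sigma_1$, which has no counterpart among variance components. When the leading eigenvalue is $\lambda$, one iteration rotates the leading eigenvector by about $\lambda^{-1/2}$. At angle $\phi$ from a trap, the posterior lets $\lambda$ grow to $\phi^{-2m}$. The rotation is then of order $|\phi|^m$, far smaller than $|\phi|$. Propriety requires only that these regions have summable mass. The CLT requires summability of mass multiplied by escape time.

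Traps need a multiple zero and little information about $\Sigma_1$, and Section 4 rules them out in longitudinal studies with enough subjects. They are also absent when $\Lambda\succ0$ and $Z_1$ is block diagonal by subject. In that case the columns of $B(v)$ have disjoint supports and each is linear in $v$, so $m=1$.

Several questions remain. For larger matrices, or several matrices, we have no exact criterion in the range between parts (a) and (b) of Theorem 1. Theorem 2 shows that ranks alone cannot provide one. Our geometric bounds are qualitative. Hierarchical priors on the scale matrices $S_i$ are not covered.

## Appendix: Technical bounds

### A.1. Overlap of the conditional distributions

**Lemma 2.** *Inequality (7) holds for every $\tau\ge1$.*

*Proof.* We have $\tau^{-1}\Psi_\Sigma\le\Psi_{\Sigma'}\le\tau\Psi_\Sigma$. Hence $Q(\Sigma')\ge Q(\Sigma)/\tau$, and the precision matrix of $\pi(\theta\mid\Sigma')$ is at least $\tau^{-1}$ times that of $\pi(\theta\mid\Sigma)$. Therefore
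$$\frac{\pi(\theta\mid\Sigma')}{\pi(\theta\mid\Sigma)}\ge\tau^{-D/2}\exp\Big\{-\frac{\tau-1}2\Psi_\Sigma(\theta)-\frac{1-\tau^{-1}}2Q(\Sigma)\Big\}.$$
The right side is at most one, so its expectation under $\pi(\theta\mid\Sigma)$ is a lower bound for the overlap. Under this distribution, $\Psi_\Sigma(\theta)-Q(\Sigma)\sim\chi^2_D$. Apply Jensen's inequality, and bound both $\log\tau$ and $1-\tau^{-1}$ by $\tau-1$. ∎

### A.2. An upper bound on the posterior density

For real $s$, let $d_i(s)=\#\{j:t_{ij}>s\}$. Let $\mathcal N(s)$ be the number of eigenvalues of $V$ that are at least $c_1e^s$. We have $V\succeq e^sG(U)$, where $U_i$ is spanned by the leading $d_i(s)$ eigenvectors of $\Sigma_i$. So Remark 2 gives $\mathcal N(s)\ge\rho_-(d(s))$.

**Lemma 3.** *With $t^-=\max\{-t,0\}$,*
$$h\le C\exp\Big\{-\frac12\int_0^\infty\Big[\mathcal N(s)+\sum_id_i(s)\big(\nu_i-k_i+d_i(s)\big)\Big]ds-c\sum_{i,j}t_{ij}^-\Big\}.$$
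*In particular, if $\Delta_-(d)>0$ for all $d\neq0$, then $h\le C\exp(-c\sum|t_{ij}|)$.*

*Proof.* Put $d_i'=k_i-d_i$. Then
$$\log J\le\frac12\sum_i\int_{-\infty}^\infty d_id_i'\,ds,\qquad\log|\Sigma_i|=\int_0^\infty d_i\,ds-\int_{-\infty}^0d_i'\,ds .$$
By (3),
$$\log|V|\ge\int_0^\infty\mathcal N(s)\,ds-N'\log(1+H)-C .$$
The integrals over $s>0$ combine to give the first term in the asserted exponent. Those over $s<0$ contribute
$$\frac12\sum_i\int_{-\infty}^0d_i'(k_i-d_i'+\nu_i)\,ds .$$
For $i\notin\mathcal A$, the $i$th term is at most $-c\sum_jt_{ij}^-$ by (S2). For $i\in\mathcal A$, we have $t_{ij}^-\le\log(1+H)$, and $e^{-Q/2}\le e^{-\varepsilon H/2}$ absorbs every power of $1+H$.

For the last assertion, the bracket is at least $\Delta_-(d(s))\ge c\sum_id_i(s)$. ∎

*Proof of (11).* For $0<s<a$, the vector $d(s)$ is neither $0$ nor $(0,1)$. By (9), the bracket in Lemma 3 is at least a positive constant there. This gives a factor $e^{-ca}$, which combines with the negative parts to give $e^{-c(|t_0|+|t_2|)}$.

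For $a<s<t_1$, the bracket is $\mathcal N(s)+\nu-1$. Let $\mu_j$ be the eigenvalues of $B(v)B(v)^T$, which are bounded. Since $V\succeq e^{t_1}B(v)B(v)^T$, we have $\mathcal N(s)\ge\#\{j:e^{t_1-s}\mu_j\ge1\}$. Hence
$$\int_a^{t_1}\mathcal N(s)\,ds\ge\sum_j\log(1+e^{t_1-a}\mu_j)-C .$$
This gives the factor $h_0(v,e^{t_1-a})$. If $t_1\le a$, the range is empty, and $h_0(v,1)\asymp1$. ∎

### A.3. An upper bound on the probability of leaving a trap

**Lemma 4.** *If the posterior is proper, then (16) holds at every trap.*

*Proof.* At a trap, $0\le\kappa<1/2$. Since $q\ge\rho\ge2-\nu-\kappa$, the conditional degrees of freedom $\ell=q+\nu$ exceed $3/2$. For a positive definite $2\times2$ matrix $M$, put
$$\omega(M)=1-\frac{(z_1^TMz_2)^2}{(z_1^TMz_1)(z_2^TMz_2)}=\frac{|M|\sin^2\eta}{(z_1^TMz_1)(z_2^TMz_2)},$$
and write $\hat\omega=\omega(\hat S_1(\theta))$.

Given $\theta$, the matrix $\Sigma_1$ is inverse Wishart. We use the Student distribution of a Wishart regression coefficient (Muirhead, 1982, Theorem 3.2.10), in the basis $z_1,z_2$. It shows that $z_1^T\Sigma_1z_2$ and $z_1^T\hat S_1z_2$ have opposite signs with conditional probability
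$$\Pr\Big\{t_\ell>\sqrt{\ell(1-\hat\omega)/\hat\omega}\Big\}\le C\hat\omega^{\ell/2}\le C\hat\omega^{3/4},$$
where $t_\ell$ is a Student variable with $\ell$ degrees of freedom. In stationarity, $\Sigma^{(0)}$ and $\Sigma^{(1)}$ are independent given the intermediate $\theta$. Therefore
$$\Phi_\eta=E\big[\pi(A_\eta\mid\theta)\{1-\pi(A_\eta\mid\theta)\}\big]\le CE\,\hat\omega^{3/4}.$$
The conditional law of $\hat S_1^{-1/2}\Sigma_1\hat S_1^{-1/2}$ does not depend on $\theta$. So $c\hat S_1\preceq\Sigma_1\preceq C\hat S_1$ with conditional probability at least $1/2$, and on that event $\hat\omega\le C\omega(\Sigma_1)$. Consequently,
$$\Phi_\eta\le CE_\pi\,\omega(\Sigma_1)^{3/4}.$$

In the notation of Part III,
$$\omega(\Sigma_1)\le\frac{4x\eta^2}{\{1+x\sin^2(\phi-\eta)\}\{1+x\sin^2(\phi-2\eta)\}} .$$
Off the arc around the trap this is $O(\eta^2)$, so that region contributes $O(\eta^{3/2})$.

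On the arc, use (11), (12) and $(t_1-a)^+\le\log x$, and integrate out $t_0$ and $t_2$. The posterior density of $(\phi,\log x)$ is then at most $Cx^{\kappa/2}$. Substituting $\phi=\eta z$ and $x=\xi/\eta^2$ bounds the contribution of the arc by
$$C\eta^{1-\kappa}\int_0^\infty\xi^{\kappa/2}\int_{-\infty}^\infty\Big[\frac{\xi}{\{1+\xi(z-1)^2\}\{1+\xi(z-2)^2\}}\Big]^{3/4}dz\,\frac{d\xi}\xi .$$
The inner integral is $O(\xi^{1/4})$ for $\xi\le1$. Splitting it at $z=3/2$ shows that it is $O(\xi^{-1/2})$ for $\xi\ge1$. Since $0\le\kappa<1$, the double integral is finite. ∎
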